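\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bt}{\mathbf t}\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
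\newcommand{\fq}{\mathfrak q}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\sw}{\mathfrak{sw}}\newcommand{\pc}{\mathrm{pc}}
\DeclareMathOperator{\Int}{int}

\title[Duality and Minkowski sums]{Duality for Poincar\'e series, Minkowski sums and Seiberg--Witten invariants of arbitrary surface singularity links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a normal surface singularity with rational homology sphere link, L\'aszl\'o, Nagy and N\'emethi expressed the periodic constant of the topological Poincar\'e series, hence the Seiberg--Witten invariant, as a finite sum of coefficients of a dual series. For graphs with two nodes they turned this sum into a Khovanskii--Morales formula, which counts lattice points under Minkowski sums.

We remove both restrictions. The duality holds for every resolution graph, with arbitrary genera and cycles. When the link has positive first Betti number it still computes the Seiberg--Witten invariant, up to one overall sign. The Minkowski sum formula holds in the same generality, for any number of nodes, and for a large class of Newton polyhedra with real vertices.
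\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\Gamma$ be the graph of a good resolution of a complex normal surface singularity with link $M$, and let $H$ be the torsion subgroup of $H_1(M,\Z)$. The graph determines the topological Poincar\'e series $Z(\bt)=\sum_{h\in H}Z_h(\bt)$. Its periodic constants $\pc(Z_h)$ are obtained by extrapolating certain truncated sums $Q(x)$ of its coefficients from large cycles $x$ to the reduced representative $r_h$ of $h$.

If $M$ is a rational homology sphere, N\'emethi \cite{N11} identified $-\pc(Z_h)$ with a normalized Seiberg--Witten invariant. Under the same hypothesis, the main theorem of L\'aszl\'o, Nagy and N\'emethi \cite[\S4.4]{LNN} replaces the extrapolation by a single finite sum:
\begin{equation}\label{eq:old}
\pc(Z_h(\bt_I))=Q_I(Z_K-r_h).
\end{equation}
Here $I$ is any non-empty set of vertices and $Z_K$ is the anticanonical cycle. Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi \cite{CLMN} extended (\ref{eq:old}) to the twisted series $\bt^{l_0}Z(\bt)$, with $l_0$ antinef. This is the strongest form of the duality that we know of in the literature, and it too requires $b_1(M)=0$.

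\subsection{}
The chief application of (\ref{eq:old}) is to lattice points. Khovanskii \cite{Kh} and Morales \cite{Mor} write the geometric genus of a Newton non-degenerate complete intersection as an alternating count of the points under Minkowski sums of its Newton polyhedra. In \cite[\S6.2]{LNN} the Seiberg--Witten invariant is written as a similar alternating count, but over unions of simplices.

Each node $v$ also carries a natural polyhedron $\Delta_v$. For two nodes, the complements of these unions are the Minkowski sums of the $\Delta_v$. For three nodes this fails \cite[\S6.3]{LNN}. In the example given there the two kinds of regions happen to contain equally many lattice points, and the authors suggest that a formula with Minkowski sums may hold in general. This leaves the following question.

\medskip
\noindent{\bf Problem.} {\em Do the duality, its Seiberg--Witten interpretation and the Minkowski sum formula hold for every normal surface singularity?}

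\subsection{}
We answer all three parts affirmatively. For an arbitrary graph, with valencies $\delta_v$ and genera $g_v$, we use the expansion $Z(\bt)$ of $\prod_v(1-\bt^{E_v^*})^{\delta_v+2g_v-2}$.

Theorem \ref{th:dual} proves (\ref{eq:old}) and its twisted version for every graph. Theorem \ref{th:sw} shows that for $b_1(M)>0$
\[
\pc(Z_h(\bt))=Q(Z_K-r_h)=\pm\,\sw_{-h*\sigma_{can}}(M),
\]
with no quadratic normalizing term. The sign is independent of $h$. We do not determine it; the same ambiguity is present in Turaev's theorem \cite{T98}, which we use.

Theorem \ref{th:mink} proves the Khovanskii--Morales formula
\[
\pc(Z_h(\bt))=\sum_{S\subset\cN^m}(-1)^{|\cE|-|S|}R_h(S).
\]
Here $\cE\ne\emptyset$ is the set of rational ends, and $\cN^m$ lists each node $v$ with multiplicity $\delta_v+2g_v-2$. The number $R_h(S)$ counts the positive lattice points, in a class determined by $h$ and $S$, outside the interior of $\sum_{v\in S}\Delta_v$. The formula is new already for integral homology spheres with three nodes. It does not reduce term by term to the one of \cite{LNN}, see Example \ref{ex:three}.

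The theorem also allows a twist, and the $\Delta_v$ may be replaced by any \emph{admissible} family of polyhedra. Such families include the Newton polyhedra of the splice type equations of Neumann and Wahl \cite{NW}, once these are made convenient. Since real vertices are permitted, no semigroup or congruence condition is needed.

All these statements are topological. We make no claim about analytic Poincar\'e series, for which a different topological model is needed already for cusps \cite{NaN}.

\subsection{}
Section \ref{s:prel} fixes the notation and factorizes the reduced zeta function. Section \ref{s:dual} proves the duality. Section \ref{s:sw} treats the Seiberg--Witten invariants for $b_1(M)>0$. Section \ref{s:mink} proves the Minkowski sum formula and ends with examples. Sections \ref{s:dual} and \ref{s:mink} are combinatorial, and their proofs do not use Section \ref{s:sw}.

\section{Preliminaries}\label{s:prel}

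\subsection{Resolution graphs}
Throughout, $\Gamma$ is a connected negative definite resolution graph with vertex set $\cV$. It has no loops, but it may have cycles, multiple edges and arbitrary genera $g_v$. A vertex is \emph{rational} if $g_v=0$. We write $\delta_v$ for the number of edges at $v$ and set
\[
\nu_v=\delta_v+2g_v-2,\qquad \nu_v^+=\max(\nu_v,0),\qquad
\cE=\{v:\nu_v=-1\},\qquad \cN=\{v:\nu_v>0\}.
\]
The elements of $\cE$ and $\cN$ are the \emph{ends} and the \emph{nodes}. One has $b_1(M)=0$ exactly when $\Gamma$ is a tree of rational vertices.

Let $L=\Z\langle E_v\rangle_v$ be the intersection lattice and $E=\sum_vE_v$. The dual lattice $L'\subset L\otimes\Q$ has the basis $E_v^*$, where $(E_v^*,E_v)=-1$ and $(E_v^*,E_u)=0$ for $u\ne v$. The group $H=L'/L$ is the torsion of $H_1(M,\Z)=H^2(M,\Z)$, and $[l]$ denotes the class of $l\in L'$. We write $l=\sum_vl_vE_v$, and $l|_I$ for the projection to the coordinates in $I$. Inequalities between cycles are coordinatewise, and $\prec$ means strict inequality in every coordinate. The representative of $h\in H$ with coordinates in $[0,1)$ is $r_h$. The Lipman cone is $\cS'=\sum_v\Z_{\ge0}E_v^*$, and $\cS'_\R=\sum_v\R_{\ge0}E_v^*$. By adjunction,
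\begin{equation}\label{eq:ZK}
Z_K-E=\sum_v\nu_vE_v^*.
\end{equation}
Put $m_{uv}=-(E_u^*,E_v^*)=(E_u^*)_v$. This matrix is positive definite and has positive entries.

\begin{lemma}\label{lem:max}
(a) Let $D\in L\otimes\R$. If for every $v$ either $D_v\ge0$ or $(D,E_v)\le0$, then $D\ge0$.

(b) One has $m_{uv}m_{vu'}\le m_{vv}m_{uu'}$. Equality holds if no component of $\Gamma\setminus v$ contains both $u$ and $u'$.
\end{lemma}

Both facts are known; for (b) see \cite{GR}.

\begin{proof}
(a) Write $D=D^+-D^-$ with $D^\pm\ge0$ of disjoint supports. By hypothesis $0\ge(D,D^-)\ge-(D^-,D^-)$, so $D^-=0$.

(b) The cycle $D=m_{vv}E_u^*-m_{uv}E_v^*$ has $D_v=0$, hence $D\ge0$ by (a). Its restriction to a component of $\Gamma\setminus v$ not containing $u$ is orthogonal to all the curves of that component, so it vanishes.
\end{proof}

\subsection{The series $Z(\bt)$ and its periodic constants}
Write $\bt_I^l=\prod_{v\in I}t_v^{l_v}$ and $\bt=\bt_\cV$. The series $Z(\bt)=\sum_{l\in\cS'}z(l)\bt^l$ is the expansion at the origin of
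\[
f(\bt)=\prod_{v\in\cV}(1-\bt^{E_v^*})^{\nu_v},
\]
and $Z_h$ is its part with $[l]=h$. Since $\sum_v\nu_v$ is even, (\ref{eq:ZK}) gives
\begin{equation}\label{eq:sym}
f(\bt)=\bt^{Z_K-E}f(\bt^{-1}).
\end{equation}
For $\emptyset\ne I\subset\cV$ and $x\in L'$ consider the finite sums
\[
Q_I(x)=\sum_{[l]=[x],\ l|_I\not\ge x|_I}z(l),\qquad
q_I(x)=\sum_{[l]=[x],\ l|_I\prec x|_I}z(l),
\]
and put $Q=Q_\cV$. These are the functions $Q_{[x],I}$ and $q_{[x],I}$ of \cite{LNN}. They satisfy
\begin{equation}\label{eq:inex}
Q_I=\sum_{\emptyset\ne I'\subset I}(-1)^{|I'|+1}q_{I'}.
\end{equation}

A \emph{quasipolynomial} on $L'$ is a function which is polynomial on each coset of some sublattice of finite index. Suppose that $Q_I$ agrees on a translate of $\cS'$ with a quasipolynomial $\fQ_I$, which is then unique. The periodic constants associated with the projected Lipman cone \cite{LN,CLMN} are
\[
\pc(Z_h(\bt_I))=\fQ_I(r_h),\qquad
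\pc\big((\bt^{l_0}Z)_h(\bt_I)\big)=\fQ_I(r_h-l_0).
\]

\subsection{Seiberg--Witten invariants}
Let $\sigma_{can}$ be the $spin^c$--structure on $M$ induced by the complex structure of the resolution, so $c_1(\sigma_{can})=[Z_K]$. The action of $H_1(M,\Z)$ satisfies $c_1(h*\sigma)=c_1(\sigma)+2h$. If $b_1(M)=0$, the theorem of \cite{N11} states that
\begin{equation}\label{eq:N11}
\pc(Z_h(\bt))=-\sw_{-h*\sigma_{can}}(M)-\frac{(Z_K-2r_h)^2+|\cV|}{8}.
\end{equation}
If $b_1(M)>0$, then $\sw_\sigma(M)$ is an integer, defined after a choice of homology orientation. For $b_1(M)=1$ it also depends on a chamber, but the two chambers give the same value when $c_1(\sigma)$ is torsion.

\subsection{Branches and trunks}\label{ss:trunk}
A \emph{branch at $v$} is a component of $\Gamma\setminus v$ which is a tree of rational vertices and is joined to $v$ by exactly one edge. We call $v$ its \emph{root}. Every branch contains an end.

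If $b_1(M)=0$, put $C=\emptyset$. Otherwise let the \emph{core} $C$ be what remains after deleting rational vertices of valency one for as long as possible. A \emph{trunk} is a non-empty connected set $J\subset\cV$ containing $C$. The components of $\Gamma\setminus J$ are branches, and $p_J:\cV\to J$ denotes the retraction which collapses each of them to its root. By Lemma \ref{lem:max}(b),
\begin{equation}\label{eq:prop}
E_u^*|_J=\frac{m_{uv}}{m_{vv}}\,E_v^*|_J\qquad\text{for }v=p_J(u).
\end{equation}

For $v\in J$ let $\nu_{v,J}$ be the number $\nu_v$ computed in the subgraph $J$. Thus $\nu_v-\nu_{v,J}$ components of $\Gamma\setminus J$ are rooted at $v$, and $\nu_{v,J}\ge0$ for $v\in C$. We call $b$ a \emph{leaf} of $J$ if $\nu_{b,J}=-1$; then $J\setminus b$ is again a trunk. The value $\nu_{v,J}=-2$ occurs only for $J=\{v\}$ and $C=\emptyset$. Each $I\ne\emptyset$ lies in a smallest trunk $\bar I$, and every vertex with $\nu_{v,\bar I}<0$ belongs to $I$.

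We write $\theta^h$ for the basis elements of a group ring, and $\theta^l=\theta^{[l]}$. The next lemma is a version of the factorization of L\'aszl\'o and Szil\'agyi \cite{LSz}. The count of vanishing orders in its proof follows an idea from \cite{NN}.

\begin{lemma}\label{lem:poly}
Let $B$ be a branch at $v$. Put $y_u=\theta^{E_u^*}t^{m_{uv}}$ and $F_B=\prod_{u\in B}(1-y_u)^{\nu_u}$. Then $(1-y_u)F_B$ belongs to $\C[H][t^{1/|H|}]$ for every $u\in B\cup\{v\}$.
\end{lemma}

\begin{proof}
Fix a character of $H$ and a non-zero value of $t^{1/|H|}$, and let $\eta_u$ be the resulting value of $y_u$. We must exclude a pole at this point. For $u\in B$, the cycle $\sum_{u'}(E_u,E_{u'})E_{u'}^*=-E_u$ has zero class and zero $v$--coordinate. Hence
\[
\eta_u^{(E_u,E_u)}\prod_{u'\text{ adjacent to }u}\eta_{u'}=1 .
\]
The order of $F_B$ is the sum of the $\nu_u$ over $\{u\in B:\eta_u=1\}$. A connected component of this set contributes the number of edges leaving it, minus two.

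Suppose that $\eta$ is not identically $1$ on $B\cup\{v\}$. Then each component has an edge to a vertex with $\eta\ne1$, and the displayed relation supplies a second such edge. So $F_B$ is regular. In the remaining case $F_B$ has a simple pole, and every $1-y_u$ vanishes.
\end{proof}

Set $\Phi_B(t)=(1-y_v)F_B$. Let $f_I=\prod_{v\in\cV}(1-\theta^{E_v^*}\bt_I^{E_v^*})^{\nu_v}$, whose expansion is $\sum_h\theta^hZ_h(\bt_I)$. For a trunk $J$, (\ref{eq:prop}) gives
\begin{equation}\label{eq:fact}
f_J=\prod_{v\in J}\Big((1-\theta^{E_v^*}\bt_J^{E_v^*})^{\nu_{v,J}}\prod_{B}\Phi_B\big(\bt_J^{E_v^*/m_{vv}}\big)\Big),
\end{equation}
where $B$ runs over the components of $\Gamma\setminus J$ rooted at $v$. In particular, if $b_1(M)>0$ then $f_C$ is a polynomial, and we define
\begin{equation}\label{eq:tau}
\tau=\sum_{h\in H}\tau_h\theta^h:=f_C|_{\bt_C=1}\in\Z[H].
\end{equation}

\section{Duality for the Poincar\'e series of an arbitrary graph}\label{s:dual}

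\subsection{Reciprocity}
Fix a trunk $J$ and put $A=\{a\in J:\nu_{a,J}<0\}$. Let $d=2$ if $J$ is a single rational vertex, and $d=1$ otherwise. For $k\in\Z^A$ write $l(k)=\sum_ak_aE_a^*$. Set $c(k)=1$ if $d=1$, and $c(k)=k+1$ if $d=2$. For $x\in L'$ define
\begin{equation}\label{eq:cube}
\fn(x)=\sum_{k\in\Z^A,\ [l(k)]=[x]}c(k)\prod_{a\in A}\Big(\one[k_a\ge0]-\one[l(k)_a\ge x_a]\Big).
\end{equation}
For $A=\emptyset$ this is the indicator function of $L$. A non-zero term has $k_a(l(k)_a-x_a)\le0$ for all $a$. So the sum is finite, because $(m_{aa'})$ is positive definite. It is a signed count in a twisted cube, in the sense of Grossberg and Karshon \cite{GK}. The next lemma is the form of Ehrhart reciprocity that we need.

\begin{lemma}\label{lem:rec}
The function $\fn$ is a quasipolynomial on $L'$, and
$\fn(E-d\sum_aE_a^*-x)=(-1)^{d|A|}\fn(x)$.
\end{lemma}

\begin{proof}
Replace $x$ by $E-d\sum_aE_a^*-x$ and each $k_a$ by $-d-k_a$. The integral cycle $l(k)-x$ becomes $x-l(k)-E$, so each condition $l(k)_a\ge x_a$ is negated. So is each condition $k_a\ge0$, except for $d=2$ and $k=-1$, where $c(k)=0$. For $d=2$ the weight $c(k)$ changes sign too. This proves the identity.

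If $d=2$, then $\fn(x)$ is the oriented sum of a linear function along an arithmetic progression from $0$ to $x_a/m_{aa}$, hence a quasipolynomial. Let $d=1$ and fix $[x]$, so that $k$ runs over a fixed lattice coset, possibly empty. Write the factors of (\ref{eq:cube}) as
\[
\one[k_a\ge0]+\one[l(k)_a\le x_a-1]-1
\]
and expand. We obtain polyhedra containing lines, and $2^{|A|}$ simplicial cones with fixed directions whose apexes are rational affine functions of $x$.

Lattice point generating functions extend to a valuation on rational polyhedra, with values in rational functions, which vanishes on polyhedra containing lines \cite[Ch.~13]{Bar}. Hence, for $x$ in a coset of a sufficiently divisible sublattice, the generating Laurent polynomial of (\ref{eq:cube}) is a sum of fixed rational functions multiplied by monomials with exponents affine in $x$. Restrict it to a generic one-parameter subgroup and take the constant term at the identity. This shows that $\fn(x)$ is polynomial on the coset.
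\end{proof}

\subsection{Duality for counting functions and periodic constants}
Consider the set
\[
\cD=L'\cap\Big(Z_K+\cS'_\R-\sum_v[0,1)E_v\Big).
\]
It contains $Z_K+l_0-r_h$ for all $l_0\in\cS'$ and $h\in H$. For rational homology spheres, the dependence on $\bar I$ alone in the next statement is the convexity property of \cite{LSz,LNN17}.

\begin{proposition}\label{prop:q}
For every trunk $J$ there is a quasipolynomial $\fq_J$ with $\fq_J(Z_K-x)=\fq_J(x)$, such that $q_I=\fq_J$ on $\cD$ whenever $\bar I=J$. If $b_1(M)>0$, then $\fq_C(x)=\tau_{[x]}$.
\end{proposition}

\begin{proof}
By (\ref{eq:fact}),
\[
f_J=\frac{\sum_bp_b\,\theta^b\bt_J^b}{\prod_{a\in A}(1-\theta^{E_a^*}\bt_J^{E_a^*})^d},
\]
where the sum is finite and $b$ runs over $L'/\Z\langle E_v\rangle_{v\notin J}$. Comparison with the expansion at the origin shows that each $b$ with $p_b\ne0$ has a representative in $\cS'$. Put $\kappa=Z_K-E+d\sum_aE_a^*$. By (\ref{eq:sym}), $p_{\kappa-b}=(-1)^{d|A|}p_b$. So we may instead choose the representatives so that $\kappa-b\in\cS'$.

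Since $\fn(x)$ depends only on $[x]$ and $x|_A$, we can define $\fq_J(x)=\sum_bp_b\,\fn(x-b)$. Lemma \ref{lem:rec} gives
\[
\fq_J(Z_K-x)=\sum_bp_{\kappa-b}\,\fn(x-(\kappa-b))=\fq_J(x).
\]
For $J=C$ we have $A=\emptyset$, hence $\fq_C(x)=\tau_{[x]}$.

Now let $x=Z_K+y-r\in\cD$, where $y\in\cS'_\R$ and $0\le r_v<1$. Fix $b$, and $k$ with $[l(k)]=[x-b]$. Consider
\[
D=x-b-l(k)-E+r=y+(\kappa-b)-\sum_a(k_a+d)E_a^*.
\]
As $x-b-l(k)$ is integral, $D_v\ge0$ is equivalent to $l(k)_v<(x-b)_v$.

Suppose that $k$ contributes to $\fn(x-b)$. Then for each $a\in A$ either $k_a\ge0$ and $D_a\ge0$, or $k_a\le-d$ and $D_a<0$. In the second case $(D,E_a)\le0$. Also $(D,E_v)\le0$ for $v\notin A$. Lemma \ref{lem:max}(a) gives $D\ge0$. Therefore $k\ge0$, and $l(k)+b\prec x$ in all coordinates. Conversely, every $k\ge0$ in this class with $(l(k)+b)|_A\prec x|_A$ contributes $c(k)$.

If $\bar I=J$, then $A\subset I\subset J$. So $\fn(x-b)$ is the sum of $c(k)$ over the $k\ge0$ with $[l(k)+b]=[x]$ and $(l(k)+b)|_I\prec x|_I$. Multiplying by $p_b$ and summing gives $q_I(x)$.
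\end{proof}

\begin{theorem}\label{th:dual}
Let $\Gamma$ be any connected negative definite resolution graph and $\emptyset\ne I\subset\cV$.

(a) On $\cD$ the function $Q_I$ agrees with a quasipolynomial $\fQ_I$, and $\fQ_I(Z_K-x)=\fQ_I(x)$.

(b) For all $h\in H$ and $l_0\in\cS'$,
\[
\pc\big((\bt^{l_0}Z)_h(\bt_I)\big)=Q_I(Z_K+l_0-r_h).
\]
The modified periodic constant $\fq_{\bar I}(r_h-l_0)$ likewise equals $q_I(Z_K+l_0-r_h)$.

(c) If $b_1(M)>0$ and $I$ meets $C$, then $\fQ_I(x)=\tau_{[x]}$.
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{prop:q} and (\ref{eq:inex}). For (b), apply the symmetry to $x=r_h-l_0$. For (c), choose $c\in I\cap C$. Adding $c$ to a non-empty set $I'$ does not change $\overline{I'}$. So the terms of (\ref{eq:inex}) cancel in pairs on $\cD$, except $q_{\{c\}}=\fq_C$.
\end{proof}

\section{Seiberg--Witten invariants of links with positive first Betti number}\label{s:sw}

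\subsection{Torsion and circle-valued Morse functions}
In this section $b_1(M)>0$. A nowhere zero vector field $V$ on $M$ determines a $spin^c$--structure $\sigma_V$ whose Chern class is the Euler class of $V^\perp$. It also determines an Euler structure \cite{T90}. Concretely, the zeros of a generic homotopy from $V$ to the gradient of a Morse function trace a $1$--chain joining the critical points. This chain prescribes their lifts to the maximal abelian cover, and so fixes the torsion up to sign. The same holds for a cobordism relative to its lower boundary, if $V$ enters through the lower boundary and exits through the upper one. The resulting torsion is independent of the Morse function.

We use the following combination of Turaev's theorem \cite{T98} and the main theorem of Hutchings and Lee \cite{HL}. Let $\beta:M\to\R/\Z$ be a homotopically non-trivial Morse function with critical points of index $1$ and $2$ only, and fix a generic metric. Then, in the Novikov completion of $\Z[H_1(M)]$ defined by $\beta$,
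\begin{equation}\label{eq:HL}
\sum_{h\in H_1(M,\Z)}\sw_{-h*\sigma_V}(M)\,\theta^h=\pm\,\zeta\cdot\det\partial .
\end{equation}
Here $\zeta$ is the zeta function of the closed orbits of the gradient flow, and $\partial$ is the Novikov differential in the basis prescribed by $V$. For $b_1(M)=1$ the chamber is determined by $\beta$.

\subsection{The Seiberg--Witten invariant as a finite sum}
The torsion of plumbed rational homology spheres was computed in \cite{NN}, and the Seiberg--Witten invariants of circle bundles in \cite{Bal}. Below we cut $M$ along a torus and compute the torsion from closed orbits, in the spirit of \cite{Fr}.

\begin{theorem}\label{th:sw}
If $b_1(M)>0$, there is $\varepsilon\in\{\pm1\}$ such that for all $h\in H$
\[
\varepsilon\cdot\sw_{-h*\sigma_{can}}(M)=\tau_h=\pc(Z_h(\bt))=Q(Z_K-r_h).
\]
If $b_1(M)\ge2$, all the other Seiberg--Witten invariants of $M$ vanish.
\end{theorem}

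\begin{proof}
The last two equalities are in Theorem \ref{th:dual}. We prove the first.

The manifold $M$ is a union of circle bundles, one for each vertex, and thickened tori, one for each edge. Let $\gamma_v$ be the fibre over $E_v$, oriented as the boundary of a transversal disc. Its class in $H$ is $-[E_v^*]$. Let $V_0$ be the vector field tangent to these oriented fibres, interpolated by positive combinations on the thickened tori. It is homotopic to $\sqrt{-1}$ times an outward field, so $\sigma_{V_0}=\sigma_{can}$.

There is a non-separating torus $T\subset M$ which is a union of fibres over some $E_c$ with $c\in C$. Indeed, take the preimage of a non-separating curve if some $g_c>0$, and otherwise the torus of an edge lying on a cycle. Cutting along $T$ gives a connected cobordism $M'$ from $T_-$ to $T_+$. It consists of thickened tori and pieces $\Sigma_v\times S^1$ with $\chi(\Sigma_v)=-\nu_v$. A fibre contained in $T$ has finite order in $H_1(M)$. Intersection with a rational $2$--chain bounding it gives a homomorphism $\lambda:H_1(M')\to\Q$ with $\lambda(\gamma_v)=m_{vc}>0$. Hence the elements $1-\theta^{-\gamma_v}$ are not zero divisors in $\Z[H_1(M')]$.

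Choose $\beta_0:M\to\R/\Z$ with regular level $\beta_0^{-1}(0)=T$, as follows. On each thickened torus it is a function of the interval coordinate without critical points. On each $\Sigma_v\times S^1$ it is pulled back from a Morse function $\Sigma_v\to[0,1]$. Since $V_0$ is tangent to the levels, $V=V_0+\nabla\beta_0$ is nowhere zero and homotopic to $V_0$. It is positively transverse to $T$.

A critical point of index $i$ on $\Sigma_v$ gives a round handle of $(M',T_-)$ with core $\gamma_v$. This splits into two handles, of indices $i$ and $i+1$. The chain prescribed by $V$ is the arc of $\gamma_v$ on which the perturbed gradient is opposite to $V$. So the incidence coefficient of the two handles is $\pm(1-\theta^{-\gamma_v})$. (The sign in the exponent is the same for all round handles and is fixed by our conventions. For the fibre field on the product of a closed surface of genus $g\ge2$ with $S^1$, it is $(1-\theta^{-\gamma})^{2g-2}$ that has the conjugation symmetry $h\mapsto c_1-h$.) The round handle thus contributes $(1-\theta^{-\gamma_v})^{(-1)^{i+1}}$ to the torsion. By multiplicativity, the torsion of $(M',T_-,V)$ is
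\begin{equation}\label{eq:reltor}
\pm\prod_v(1-\theta^{-\gamma_v})^{\nu_v}.
\end{equation}

Next choose a Morse function $\beta$ which equals $\beta_0$ near $T$, has $\beta^{-1}(0)=T$, and has a non-empty set of critical points, all of index $1$ or $2$. This is possible because $M'$ is connected. Let $\partial'$ be the Morse differential of $(M',T_-)$ in the basis prescribed by $V$. Then $\det\partial'\in\Z[H_1(M')]$ equals (\ref{eq:reltor}). Let $\iota:H_1(M')\to H_1(M)$ be the natural map. The substitution $\theta^\gamma\mapsto\theta^{\iota(\gamma)}t_c^{-\lambda(\gamma)}$ sends (\ref{eq:reltor}) to $\pm f_{\{c\}}$. Setting $t_c=1$ gives $\iota(\det\partial')=\pm\tau$.

Finally, grade $H_1(M)$ by the intersection number with $T$, so that the closed orbits of $\beta$ have positive degree. Both $V$ and $\nabla\beta$ are positively transverse to $T$, so the chain prescribing the lifts can be taken inside $M'$. The flow lines which avoid $T$ give $\iota(\partial')$, and all the others have positive degree. Hence the right-hand side of (\ref{eq:HL}) is $\pm\tau$ plus terms of positive degree. This proves the formula. If $b_1(M)\ge2$, the conjugation symmetry $h\mapsto[Z_K]-h$ reverses degrees, so the terms of positive degree vanish as well.
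\end{proof}

\section{Minkowski sums, lattice points and Seiberg--Witten invariants}\label{s:mink}

\subsection{The Khovanskii--Morales formula}
From now on $\Gamma$ is arbitrary, with $n=|\cE|\ge1$. The last condition can always be achieved by blowing up a smooth point of the exceptional curve.

Let $O=\R^\cE_{\ge0}$. A \emph{Newton polyhedron} is a set $P=\mathrm{conv}(F)+O$ with $F\subset O$ finite and non-empty. We do not require $F$ to be rational. It is \emph{convenient} if it meets every coordinate axis. As in \cite{LNN}, put $\fl(\bx)=\sum_{e\in\cE}x_eE_e^*$, with coordinates $\fl_v(\bx)=\sum_em_{ve}x_e$, and
\[
\Delta_v=\{\bx\in O:\fl_v(\bx)\ge m_{vv}\}\qquad(v\in\cV).
\]
A non-empty set $\cB$ of branches at $v$ determines the face
\[
\Delta_v(\cB)=\{\bx\in O:\fl_v(\bx)=m_{vv},\ x_e=0\text{ for }e\notin\textstyle\bigcup\cB\}.
\]
Let $\cN^m=\{(v,i):v\in\cN,\ 1\le i\le\nu_v\}$.

\begin{definition}\label{def:adm}
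A family $(P_{v,i})_{(v,i)\in\cN^m}$ of convenient Newton polyhedra is \emph{admissible} if $P_{v,i}\subset\Delta_v$ and, for every set $\cB$ of branches at $v$ with $1\le|\cB|\le\nu_v$, at least $|\cB|$ of the polyhedra $P_{v,1},\dots,P_{v,\nu_v}$ meet $\Delta_v(\cB)$.
\end{definition}

The family $P_{v,i}=\Delta_v$ is always admissible. When splice type equations \cite{NW} exist, a generic equation at $v$ has an exponent on $\Delta_v(\{B\})$ for each branch $B$ at $v$. Their Newton polyhedra are therefore admissible once high powers of the variables are added.

Fix $l_0=\sum_va_vE_v^*\in\cS'$. For $S\subset\cN^m$ set
\[
P_S=O+\sum_va_v\Delta_v+\sum_{(v,i)\in S}P_{v,i},\qquad l_S=l_0+\sum_{(v,i)\in S}E_v^*,
\]
\[
R_h(S)=\#\{\bx\in\Z^\cE_{>0}:\ \bx\notin\Int P_S,\ [l_S-\fl(\bx)]=h\}.
\]

\begin{theorem}\label{th:mink}
For every admissible family, every $l_0\in\cS'$ and every $h\in H$,
\[
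\sum_{S\subset\cN^m}(-1)^{n-|S|}R_h(S)=Q(Z_K+l_0-r_h)=\pc\big((\bt^{l_0}Z)_h(\bt)\big).
\]
In particular, for $l_0=0$ the sum equals $-\sw_{-h*\sigma_{can}}(M)-((Z_K-2r_h)^2+|\cV|)/8$ if $b_1(M)=0$, and $\varepsilon\cdot\sw_{-h*\sigma_{can}}(M)$ if $b_1(M)>0$.
\end{theorem}

By Theorems \ref{th:dual} and \ref{th:sw} and (\ref{eq:N11}), only the first equality needs proof. We shall not describe the faces of the $P_S$. We work instead in a version of the polytope algebra of \cite{McM,PK}, where Minkowski addition is multiplication. The vanishing statement of \S\ref{ss:van} is suggested by the theorem of Cueto, Popescu-Pampu and Stepanov \cite{CPS} that a splice type singularity tropicalizes to the cone over its diagram. That theorem is not used here.

\subsection{The algebra of Newton polyhedra}
For $\bw\in O$ put $\psi_P(\bw)=\min_{\bx\in P}\langle\bw,\bx\rangle$. These support functions are exactly the minima of finitely many linear forms with non-negative coefficients. They add under Minkowski sums, and $P$ is convenient if and only if $\psi_P$ vanishes on $\partial O$.

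Let $s$ be a variable admitting real exponents. Let $\cA$ be the algebra of functions $O\to\C[H][s^\R]$ spanned over $\C[H]$ by the functions $s^{\psi_P}$. Let $\cA_0$ be the ideal of those which vanish on $\partial O$. For $\xi=\sum_ic_is^{\psi_{P_i}}$ and $\bx\in\R^\cE$ put
\[
N_\xi(\bx)=\sum_{i:\ \bx\notin\Int P_i}c_i .
\]

\begin{lemma}
The function $N_\xi$ depends only on $\xi$. If $\xi\in\cA_0$, it vanishes outside a bounded subset of $\Int O$.
\end{lemma}

\begin{proof}
Let $W=\{\bw\in O:\sum_ew_e=1\}$ and $W_i=\{\bw\in W:\langle\bw,\bx\rangle\le\psi_{P_i}(\bw)\}$. The convex polytope $W_i$ is non-empty exactly when $\bx\notin\Int P_i$. So $N_\xi(\bx)=\sum_ic_i\chi(W_i)$. As the Euler characteristic is a valuation, this depends only on the function $\sum_ic_i\one_{W_i}$. Its value at $\bw$ is the sum of the coefficients of $\xi(\bw)$ in degrees at least $\langle\bw,\bx\rangle$, which depends only on $\xi$.

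Let $\xi\in\cA_0$. If $\bx\notin\Int O$, then $N_\xi(\bx)=\sum_ic_i=\xi(0)=0$. Suppose that $x_e$ exceeds the $e$--coordinates of all vertices of all $P_i$. Replacing $w_e$ by $0$ then shows that $W_i$ is non-empty if and only if it meets $\{w_e=0\}$. The preceding argument, applied to this face of $W$, gives $N_\xi(\bx)=0$.
\end{proof}

We can thus define a $\C[H]$--linear map $\cL:\C[H]\oplus\cA_0\to\C[H]$ by
\[
\cL(\xi)=\sum_{\bx\in\Z^\cE_{>0}}N_\xi(\bx)\,\theta^{-\fl(\bx)}.
\]
For $e\in\cE$ put $\bz_e=\theta^{E_e^*}s^{w_e}\in\cA$.

\begin{lemma}\label{lem:trans}
Let $\xi\in\cA_0$, $\cE'\subset\cE$, and $X_e\in\cA$ for $e\in\cE'$. If $\xi\prod_{e\in\cE'}(\bz_e-X_e)=0$, then $\cL\big(\xi\prod_{e\in\cE'}(1-X_e)\big)=0$.
\end{lemma}

\begin{proof}
For $\eta\in\cA_0$ the sum defining $\cL(\eta)$ may be taken over all of $\Z^\cE$. Multiplication by $s^{w_e}$ translates $N_\eta$ by the $e$-th unit vector. Hence $\cL(\bz_e\eta)=\cL(\eta)$. Now expand both products and use that $\cA_0$ is an ideal.
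\end{proof}

Put $\phi_v(\bw)=\min_ew_e/m_{ve}$, so that $\psi_{\Delta_v}=m_{vv}\phi_v$. For a given $\bw$, call the end $e$ \emph{minimal at $v$} if $w_e=m_{ve}\phi_v(\bw)$. We say that $\xi\in\cA$ \emph{excludes $e$ at $v$} if $\xi(\bw)=0$ whenever $e$ is minimal at $v$. This property passes to multiples of $\xi$. For a trunk $J$ and $u\in\cV$ define
\[
Y_u^J=\theta^{E_u^*}s^{m_{uv}\phi_v}\in\C[H]\oplus\cA_0,\qquad\text{where }v=p_J(u).
\]

\begin{lemma}\label{lem:min}
Let $J$ be a trunk.

(a) Let $b$ be a leaf of $J$ with neighbour $a\in J$, and let $B=p_J^{-1}(b)$. Then $Y_u^J=Y_u^{J\setminus b}$ for $u\notin B$. For any polynomial $G$ in variables indexed by $B$, the difference $G(Y^J)-G(Y^{J\setminus b})$ lies in $\cA_0$ and excludes every end of $B$ at $a$.

(b) For every $\bw\in\Int O$, some end $e$ is minimal at $p_J(e)$. For this end $Y_e^J(\bw)=\bz_e(\bw)$.
\end{lemma}

\begin{proof}
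(a) The first assertion is clear, and on $\partial O$ both $Y_u^J$ and $Y_u^{J\setminus b}$ equal $\theta^{E_u^*}$. By Lemma \ref{lem:max}(b),
\[
\frac{w_e}{m_{be}}\ge\frac{m_{ab}}{m_{bb}}\cdot\frac{w_e}{m_{ae}}
\]
for all ends $e$, with equality for $e\in B$. So if an end of $B$ is minimal at $a$, then $\phi_b=(m_{ab}/m_{bb})\phi_a$ at $\bw$. For $u\in B$ we have $m_{ua}=m_{ub}m_{ab}/m_{bb}$, hence $Y_u^J(\bw)=Y_u^{J\setminus b}(\bw)$.

(b) Choose $(v,e)\in J\times\cE$ minimizing $\sqrt{m_{vv}}\,w_e/m_{ve}$. Then $e$ is minimal at $v$. If $u=p_J(e)$ were different from $v$, then (\ref{eq:prop}) and $m_{uv}^2<m_{uu}m_{vv}$ would give
\[
\frac{\sqrt{m_{vv}}}{m_{ve}}=\frac{\sqrt{m_{uu}m_{vv}}}{m_{uv}}\cdot\frac{\sqrt{m_{uu}}}{m_{ue}}>\frac{\sqrt{m_{uu}}}{m_{ue}},
\]
contrary to the choice of $(v,e)$.
\end{proof}

\subsection{A vanishing statement}\label{ss:van}
The next proposition is the key step of the proof.

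\begin{proposition}\label{prop:van}
Let $J$ be a trunk, $\cB$ a set of components of $\Gamma\setminus J$, and $U=\cV\setminus\bigcup\cB$. Let $T\subset J\cap\cN$, and let $\mu_v\ge0$ $(v\in U)$ be integers with $\mu_v=\nu_v^+$ for $v\notin T$. Let $\xi\in\cA_0$. Assume that
\begin{enumerate}
\item[(i)] for $B\in\cB$, $\xi$ excludes every end of $B$ at the root of $B$;
\item[(ii)] for $v\in T$, all but at most $\mu_v$ branches at $v$ contain an end which $\xi$ excludes at $v$;
\item[(iii)] $C\ne\emptyset$, or $T\ne\emptyset$, or $|\cB|\ge2$.
\end{enumerate}
Then $\cL\big(\xi\prod_{v\in U}(1-Y_v^J)^{\mu_v}\big)=0$.
\end{proposition}

\begin{proof}
We use induction on $|J|$. Suppose first that $J$ has a leaf $b$ which is neither in $T$ nor the root of a member of $\cB$. Put $J'=J\setminus b$ and $B=p_J^{-1}(b)\subset U$. By Lemma \ref{lem:min}(a),
\[
\xi\prod_{v\in U}(1-Y_v^J)^{\mu_v}=\xi\prod_{v\in U}(1-Y_v^{J'})^{\mu_v}+\xi\eta\prod_{v\in U\setminus B}(1-Y_v^{J'})^{\mu_v},
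\]
where $\eta$ excludes every end of $B$ at its root. The induction hypothesis applies to the first term with $(J',\cB)$, and to the second with $(J',\cB\cup\{B\})$.

Suppose now that there is no such leaf; this includes the case $|J|=1$. Let $c_v$ be the number of members of $\cB$ rooted at $v$. For $v\in J\setminus T$ we have $\nu_{v,J}+c_v\ge0$. Indeed, for a leaf this is our assumption. If $\nu_{v,J}=-2$, then $J=\{v\}$ and $C=T=\emptyset$, so $c_v\ge2$ by (iii). Therefore the number of components of $U\setminus J$ rooted at $v$ is
\[
\nu_v-\nu_{v,J}-c_v\le\nu_v .
\]
In particular $J$ contains no ends. Together with (ii), this shows that for every $v\in J$, at most $\mu_v$ components of $U\setminus J$ rooted at $v$ have no end excluded at $v$.

Let $B$ be any component of $U\setminus J$, with root $v$. Substitute $t=s^{\phi_v}$ in Lemma \ref{lem:poly}, so that $y_u$ becomes $Y_u^J$. If $B$ has an end $e_0$ excluded at $v$, we use that $\prod_{u\in B}(1-Y_u^J)^{\mu_u}$ is divisible in $\cA$ by $\prod_{e\in(B\cap\cE)\setminus e_0}(1-Y_e^J)$. Otherwise we multiply it by one of the $\mu_v$ factors $1-Y_v^J$, after which it is divisible by $\prod_{e\in B\cap\cE}(1-Y_e^J)$.

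Let $\cE'$ be the set of ends $e$ which $\xi$ does not exclude at $p_J(e)$. By (i), $\cE'\subset U$. We have shown that
\[
\prod_{v\in U}(1-Y_v^J)^{\mu_v}=G\prod_{e\in\cE'}(1-Y_e^J)\qquad\text{for some }G\in\cA .
\]
By Lemma \ref{lem:min}(b), the function $\xi\prod_{e\in\cE'}(\bz_e-Y_e^J)$ is identically zero. Lemma \ref{lem:trans}, applied to $\xi G$, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:mink}}
Write $Y_v=Y_v^\cV$ and $X_{v,i}=\theta^{E_v^*}s^{\psi_{P_{v,i}}}$. The alternating sum in the theorem is the coefficient of $\theta^h$ in
\begin{equation}\label{eq:KM}
(-1)^n\cL\Big(\prod_vY_v^{a_v}\prod_{(v,i)\in\cN^m}(1-X_{v,i})\Big).
\end{equation}
For a trunk $J$ put
\[
\cK_J=\prod_{v\in\cV}(Y_v^J)^{a_v}(1-Y_v^J)^{\nu_v^+},\qquad
\Lambda_J=(-1)^n\cL(\cK_J),\qquad
\Omega_J=\sum_hQ_J(Z_K+l_0-r_h)\theta^h .
\]
We show that (\ref{eq:KM}) equals $\Lambda_\cV$, and then that $\Lambda_J=\Omega_J$ for every trunk $J$.

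\medskip\noindent\emph{Step 1. Independence of the admissible family.}
Write $1-X_{v,i}=(1-Y_v)+(Y_v-X_{v,i})$ and expand. One term is $\cK_\cV$. Each other term has the form
\[
\prod_vY_v^{a_v}\cdot\prod_{v\in T}\xi_v\cdot\prod_v(1-Y_v)^{\mu_v},\qquad \emptyset\ne T\subset\cN .
\]
Here $\mu_v=\nu_v^+$ for $v\notin T$. For $v\in T$, the element $\xi_v\in\cA_0$ is the product of $Y_v-X_{v,i}$ over $\nu_v-\mu_v\ge1$ distinct indices $i$.

Fix $v\in T$. We claim that $\xi_v(\bw)=0$ if all ends in some $\mu_v+1$ branches at $v$ are minimal at $v$. At least $\mu_v+1$ of the $P_{v,i}$ meet the face determined by these branches, so one of them occurs in $\xi_v$. On that face $\langle\bw,\cdot\rangle$ equals $m_{vv}\phi_v(\bw)$, its minimum on $\Delta_v$. Since $P_{v,i}\subset\Delta_v$, we get $X_{v,i}(\bw)=Y_v(\bw)$. This proves the claim.

Let $\rho_e$ be the substitution $w_e\mapsto m_{ve}\phi_v(\bw)$. It preserves the class of support functions. It also preserves $\phi_v$, hence $\partial O=\{\phi_v=0\}$. So the $\rho_e$ are commuting operators on $\cA_0$, and
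\[
\xi_v=\sum_{F\subset\cE}\xi_{v,F},\qquad
\xi_{v,F}=\prod_{e\in F}(1-\rho_e)\prod_{e\notin F}\rho_e\;\xi_v .
\]
The element $\xi_{v,F}$ excludes every $e\in F$ at $v$. By the claim, it is zero unless $F$ meets all but at most $\mu_v$ branches at $v$. Decompose every $\xi_v$ in this way and apply Proposition \ref{prop:van} with $J=\cV$ and $\cB=\emptyset$. It shows that $\cL$ vanishes on the term under consideration. Thus (\ref{eq:KM}) equals $\Lambda_\cV$.

\medskip\noindent\emph{Step 2. The case $b_1(M)=0$ and $|J|\le2$.}
This step is essentially the two-node computation of \cite[\S6.3]{LNN}. We claim that for $l=\sum_uk_uE_u^*\in\cS'$,
\begin{equation}\label{eq:two}
\prod_u(Y_u^J)^{k_u}=\theta^ls^{\psi_P},\qquad P=\{\bx\in O:\fl(\bx)|_J\ge l|_J\}.
\end{equation}
For $|J|=1$ this is immediate. Let $J=\{a,b\}$. By (\ref{eq:prop}), the left-hand side corresponds to $\alpha\Delta_a+\alpha'\Delta_b$, where $l|_J=(\alpha E_a^*+\alpha'E_b^*)|_J$. Likewise $\fl(\bx)|_J=(\pi_1(\bx)E_a^*+\pi_2(\bx)E_b^*)|_J$, where $\pi_1,\pi_2$ are positive linear forms in complementary non-empty sets of variables.

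Both $\Delta_a$ and $\Delta_b$ are preimages of polygons under $(\pi_1,\pi_2):O\to\R^2_{\ge0}$. Taking such preimages commutes with Minkowski sums, because each set of variables can be split proportionally. The edges of a sum of polygons are parallel to edges of the summands. So $\alpha\Delta_a+\alpha'\Delta_b$ is cut out of $O$ by lower bounds on $\fl_a$ and $\fl_b$. For $u,v\in J$ the minimum of $\fl_u$ on $\Delta_v$ is $m_{uv}$, and (\ref{eq:two}) follows.

By (\ref{eq:two}), the coefficient of $\theta^h$ in $\Lambda_J$ is obtained from the series
\[
(-1)^n\bt^{l_0}\prod_{v\in\cN}(1-\bt^{E_v^*})^{\nu_v}\sum_{\bx\in\Z^\cE_{>0}}\bt^{-\fl(\bx)}=\bt^{l_0+Z_K-E}Z(\bt^{-1})
\]
by adding the coefficients whose exponent has class $h$ and a non-negative coordinate in $J$. For $[l]=[Z_K+l_0]-h$, the inequality $l_v\le(Z_K+l_0-E)_v$ is equivalent to $l_v<(Z_K+l_0-r_h)_v$. Hence $\Lambda_J=\Omega_J$.

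\medskip\noindent\emph{Step 3. The case $b_1(M)=0$ and $|J|\ge3$.}
Choose two leaves $b,b'$ of $J$; they are not adjacent. Put $J''=J\setminus\{b,b'\}$, $B=p_J^{-1}(b)$ and $B'=p_J^{-1}(b')$. By Lemma \ref{lem:min}(a),
\[
\cK_J-\cK_{J\setminus b}-\cK_{J\setminus b'}+\cK_{J''}
=\eta\eta'\prod_{v\notin B\cup B'}(Y_v^{J''})^{a_v}(1-Y_v^{J''})^{\nu_v^+},
\]
where $\eta,\eta'\in\cA_0$ exclude the ends of $B$ and $B'$, respectively, at their roots. Proposition \ref{prop:van}, with $\cB=\{B,B'\}$ and $T=\emptyset$, gives
\[
\Lambda_J-\Lambda_{J\setminus b}-\Lambda_{J\setminus b'}+\Lambda_{J''}=0 .
\]
By (\ref{eq:inex}), the same combination of the functions $Q_J$ is $\sum_{\{b,b'\}\subset I\subset J}(-1)^{|I|+1}q_I$. Adding or removing a fixed interior vertex of the path from $b$ to $b'$ does not change $\bar I$. So this sum vanishes on $\cD$ by Proposition \ref{prop:q}. Thus $\Omega$ satisfies the same recursion, and $\Lambda_J=\Omega_J$ by induction.

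\medskip\noindent\emph{Step 4. The case $b_1(M)>0$.}
By Theorem \ref{th:dual}, $\Omega_J=\theta^{l_0}\tau$ for every trunk. A trunk $J\ne C$ has a leaf $b$. Lemma \ref{lem:min}(a) and Proposition \ref{prop:van}, applied to $J\setminus b$ with $\cB=\{p_J^{-1}(b)\}$, give $\Lambda_J=\Lambda_{J\setminus b}$. So it is enough to treat $J=C$.

As in (\ref{eq:fact}), Lemma \ref{lem:poly} gives $\cK_C=G\prod_{e\in\cE}(1-Y_e^C)$, where
\[
G=\prod_{u\in\cV}(Y_u^C)^{a_u}\prod_{v\in C}\Big((1-Y_v^C)^{\nu_{v,C}}\prod_B\Phi_B(s^{\phi_v})\Big).
\]
On $\partial O$ the function $G$ equals $\theta^{l_0}\tau$. Lemmas \ref{lem:min}(b) and \ref{lem:trans}, with $\xi=G-\theta^{l_0}\tau$, therefore give $\cL(\cK_C)=\theta^{l_0}\tau\cdot\cL(\prod_e(1-Y_e^C))$. It remains to prove that
\begin{equation}\label{eq:one}
\cL\Big(\prod_e(1-Y_e^C)\Big)=(-1)^n .
\end{equation}

Consider families $X_e=\theta^{E_e^*}s^{\psi_e}$ $(e\in\cE)$, where each $\psi_e$ is the support function of a convenient Newton polyhedron. Call such a family \emph{tight} if $\psi_e(\bw)\le w_e$ for all $e$ and $\bw$, and at each $\bw\in\Int O$ equality holds for some $e$. The family $(Y_e^C)$ is tight by Lemma \ref{lem:min}(b).

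If two tight families differ only in their members $X_{e_0}$ and $X'_{e_0}$, then
\[
(X_{e_0}-X'_{e_0})\prod_{e\ne e_0}(\bz_e-X_e)=0 .
\]
By Lemma \ref{lem:trans} they give the same value of $\cL(\prod_e(1-X_e))$. For large $N$ we have $\psi_e\le\min(w_e,N\min_{e'}w_{e'})\le w_e$. Replacing the $\psi_e$ by the middle functions one at a time preserves tightness. Hence all tight families give the same value.

Take the tight family with $\psi_e=\min_{e'}w_{e'}$ for all $e$. A product of $k$ of its members corresponds to the polyhedron $\{\bx\in O:\sum_ex_e\ge k\}$. There is a positive lattice point outside its interior only for $k=n$, and then it is $(1,\dots,1)$. This point contributes $(-1)^n$, which proves (\ref{eq:one}) and the theorem. \qed

\subsection{Examples}
In all examples $l_0=0$. In the first two, $P_{v,i}=\Delta_v$.

\begin{example}\label{ex:three}
Take a chain with Euler numbers $-1,-12,-1,-12,-1$, and call its $(-1)$--vertices $v_1,v_2,v_3$. Attach two ends, with Euler numbers $-2$ and $-3$, to each of $v_1$ and $v_3$. Attach one $(-2)$--end to $v_2$. Then $|H|=12$. In the variables $p=3x_1+2x_2$, $q=3x_3$ and $r=3x_4+2x_5$,
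\[
\Delta_{v_1}=\{3p+q+r\ge18\},\quad\Delta_{v_2}=\{p+q+r\ge6\},\quad\Delta_{v_3}=\{p+q+3r\ge18\}.
\]
The sums $\Delta_{v_1}+\Delta_{v_3}$ and $\Delta_{v_1}+\Delta_{v_2}+\Delta_{v_3}$ have an additional facet, on which $3p+q+3r$ equals $36$ and $42$ respectively. The non-zero counts, summed over $h$, are as follows.
\[
\begin{array}{l|cccc}
S&\{v_1,v_2\}&\{v_2,v_3\}&\{v_1,v_3\}&\{v_1,v_2,v_3\}\\\hline
\text{polytopes of \cite{LNN}}&1&1&1&26\\
\text{Minkowski sums}&1&1&2&27
\end{array}
\]
The individual terms differ, but both alternating sums equal $23$. The extra points $(1,1,2,1,1)$ and $(1,1,4,1,1)$ cancel each other.
\end{example}

\begin{example}
Join two rational $(-3)$--vertices $v_1,v_2$ by two edges, and attach a $(-2)$--end $e_i$ to $v_i$. Then $b_1(M)=1$, and $H=\Z/9$ is generated by $g=[E_{e_1}^*]=-[E_{e_2}^*]$. Formula (\ref{eq:tau}) gives $\tau=(1+\theta^g)(1+\theta^{-g})$.

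Here $\Delta_{v_1}=\{5x_1+4x_2\ge10\}$ and $\Delta_{v_2}=\{4x_1+5x_2\ge10\}$, and each contributes only the point $(1,1)$. Their sum contributes six points. Of these, $(1,3)$ and $(3,1)$ cancel the two previous ones, and the four points of $\{1,2\}^2$ give $\tau$. Up to a common sign, the Seiberg--Witten invariants are therefore $2$ at $\sigma_{can}$, $1$ at $\pm g*\sigma_{can}$, and $0$ at the other torsion $spin^c$--structures.
\end{example}

\begin{example}
Neither requirement of Definition \ref{def:adm} can be omitted. For $\Sigma(2,3,7)$ the polyhedron $\Delta_v$ is that of $x^2+y^3+z^7$, and the count is $1$. The polyhedron of $x^2+y^3+z^{13}$ lies in $\Delta_v$ but misses one of the prescribed faces, and it gives $2$. The polyhedron of $x^2+y^3+z^5$ meets all the prescribed faces but does not lie in $\Delta_v$, and it gives $0$.
\end{example}

\begin{thebibliography}{CLMN20}

\bibitem[Bal01]{Bal} Baldridge, S.: Seiberg--Witten invariants of 4--manifolds with free circle actions, {\em Commun. Contemp. Math.} {\bf 3} (2001), 341--353.

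\bibitem[Bar08]{Bar} Barvinok, A.: {\em Integer points in polyhedra}, European Mathematical Society, Z\"urich, 2008.

\bibitem[CLMN20]{CLMN} Cogolludo-Agust\'in, J.I., L\'aszl\'o, T., Mart\'in-Morales, J. and N\'emethi, A.: The delta invariant of curves on rational surfaces II: Poincar\'e series and topological aspects, arXiv:2003.07110.

\bibitem[CPS24]{CPS} Cueto, M.A., Popescu-Pampu, P. and Stepanov, D.: Local tropicalizations of splice type surface singularities, {\em Math. Ann.} {\bf 390} (2024).

\bibitem[F83]{Fr} Fried, D.: Homological identities for closed orbits, {\em Invent. Math.} {\bf 71} (1983), 419--442.

\bibitem[GR21]{GR} Gignac, W. and Ruggiero, M.: Local dynamics of non-invertible maps near normal surface singularities, {\em Mem. Amer. Math. Soc.} {\bf 272} (2021).

\bibitem[GK94]{GK} Grossberg, M. and Karshon, Y.: Bott towers, complete integrability, and the extended character of representations, {\em Duke Math. J.} {\bf 76} (1994), 23--58.

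\bibitem[HL99]{HL} Hutchings, M. and Lee, Y.-J.: Circle-valued Morse theory and Reidemeister torsion, {\em Geom. Topol.} {\bf 3} (1999), 369--396.

\bibitem[Kh78]{Kh} Khovanskii, A.G.: Newton polyhedra, and the genus of complete intersections, {\em Funktsional. Anal. i Prilozhen.} {\bf 12} (1978), no. 1, 51--61.

\bibitem[LN14]{LN} L\'aszl\'o, T. and N\'emethi, A.: Ehrhart theory of polytopes and Seiberg--Witten invariants of plumbed 3--manifolds, {\em Geom. Topol.} {\bf 18} (2014), 717--778.

\bibitem[LNN17]{LNN17} L\'aszl\'o, T., Nagy, J. and N\'emethi, A.: Surgery formulae for the Seiberg--Witten invariant of plumbed 3--manifolds, arXiv:1702.06692.

\bibitem[LNN18]{LNN} L\'aszl\'o, T., Nagy, J. and N\'emethi, A.: Combinatorial duality for Poincar\'e series, polytopes and invariants of plumbed 3--manifolds, arXiv:1805.03457.

\bibitem[LSz15]{LSz} L\'aszl\'o, T. and Szil\'agyi, Zs.: On Poincar\'e series associated with links of normal surface singularities, arXiv:1503.09012.

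\bibitem[McM89]{McM} McMullen, P.: The polytope algebra, {\em Adv. Math.} {\bf 78} (1989), 76--130.

\bibitem[Mor84]{Mor} Morales, M.: Poly\`edre de Newton et genre g\'eom\'etrique d'une singularit\'e intersection compl\`ete, {\em Bull. Soc. Math. France} {\bf 112} (1984), 325--341.

\bibitem[NaN19]{NaN} Nagy, J. and N\'emethi, A.: Motivic Poincar\'e series of cusp surface singularities, arXiv:1907.12035.

\bibitem[N11]{N11} N\'emethi, A.: The Seiberg--Witten invariants of negative definite plumbed 3--manifolds, {\em J. Eur. Math. Soc.} {\bf 13} (2011), 959--974.

\bibitem[NN02]{NN} N\'emethi, A. and Nicolaescu, L.I.: Seiberg--Witten invariants and surface singularities, {\em Geom. Topol.} {\bf 6} (2002), 269--328.

\bibitem[NW05]{NW} Neumann, W. and Wahl, J.: Complete intersection singularities of splice type as universal abelian covers, {\em Geom. Topol.} {\bf 9} (2005), 699--755.

\bibitem[PK92]{PK} Pukhlikov, A.V. and Khovanskii, A.G.: Finitely additive measures of virtual polyhedra, {\em Algebra i Analiz} {\bf 4} (1992), no. 2, 161--185.

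\bibitem[T90]{T90} Turaev, V.: Euler structures, nonsingular vector fields, and torsions of Reidemeister type, {\em Math. USSR-Izv.} {\bf 34} (1990), 627--662.

\bibitem[T98]{T98} Turaev, V.: A combinatorial formulation for the Seiberg--Witten invariants of 3--manifolds, {\em Math. Res. Lett.} {\bf 5} (1998), 583--598.

\end{thebibliography}
\end{document}
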